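\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newcommand\cl[1]{\overline{#1}}
\newcommand\ain{\subseteq^*}
\newcommand\F{{\mathcal F}}
\newcommand\I{{\mathcal I}}
\newcommand\LL{{\mathbb L}}
\newcommand\PP{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LIA{{\sf LIA}}
\DeclareMathOperator{\so}{so}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\nwd}{nwd}
\DeclareMathOperator{\sct}{sct}
\DeclareMathOperator{\cpt}{cpt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\title{Convergence in paratopological groups and rectifiable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

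\begin{document}

\begin{abstract}
We construct in ZFC a countable Fr\'echet paratopological group that
contains a closed sequential fan, answering a question of Lin and Liu,
and countable sequential paratopological groups of every countable
sequential order. Thus the problems of Malykhin and Nyikos, both
undecidable for topological groups, have positive solutions when
inversion need not be continuous.

We also prove it consistent that every separable Fr\'echet
paratopological group has a countable $\pi$-base and that every
countable sequential rectifiable space is metrizable or $k_\omega$. A
ZFC example shows that joint continuity is needed for the first of
these statements.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine which parts of the definition of a
topological group are responsible for the structure theory of countable
Fr\'echet and sequential groups. There are two standard ways of
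weakening that definition. A \emph{paratopological group} retains
associativity and gives up the continuity of division, while a
\emph{rectifiable space} retains a continuous (left) division and gives
up associativity. We show that the main theorems fail for
paratopological groups in ZFC, except for a bound on the $\pi$-weight,
and that they extend to rectifiable spaces. General background on
topological algebra may be found in~\cite{AT}.

The theory begins with the theorem of P.~Nyikos~\cite{Ny} that
Fr\'echet topological groups are strongly Fr\'echet, and so contain no
copy of the sequential fan. In fact, a topological group containing the
fan also contains the Arens space~\cite{NST}. Both facts were extended
to rectifiable spaces by F.~Lin and R.~Shen~\cite{LS}. For
paratopological groups C.~Liu~\cite{Liu} obtained the second one under
an additional hypothesis. Whether it holds in general is asked by Lin
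and Liu in~\cite[Questions 6.8 and 6.9]{LL}, where the problem is
divided according to whether the group is H-closed.

Two older problems have shaped the subject. V.~Malykhin asked for a
countable Fr\'echet group that is not first countable, and
Nyikos~\cite{Ny} asked for a sequential group of sequential order
strictly between $1$ and $\omega_1$. Under CH both kinds of groups exist
(see~\cite{Ny,Sh98}). M.~Hru\v{s}\'ak and
U.~A.~Ramos-Garc\'{\i}a~\cite{HR} built a model without groups of the
first kind, and A.~Shibakov~\cite{Sh17} one without groups of the second
kind. Hru\v{s}\'ak and Shibakov~\cite{HS} then showed that consistently
every countable sequential group is metrizable or $k_\omega$.

Less is known about how much algebra these results require. Some is
certainly needed: A.~Dow~\cite{Dow}, answering I.~Juh\'asz, constructed
in ZFC a countable Fr\'echet space of uncountable $\pi$-weight (see
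also~\cite{FGHK}), and there are ZFC examples of topological semigroups
and semitopological groups of every countable sequential
order~\cite{DP,Pe}. On the other hand, T.~Banakh and
D.~Repov\v{s}~\cite{BR} proved that sequential rectifiable spaces
\emph{of countable $cs^*$-character} are metrizable or sums of
$k_\omega$-spaces. To our knowledge, neither Malykhin's nor Nyikos's
problem has been settled for paratopological groups or for rectifiable
spaces.

Our first results are in ZFC. We embed every countable Fr\'echet space
with one nonisolated point as a closed subspace in a countable Fr\'echet
paratopological group (Theorem~\ref{embed}). Applied to the fan, this
refutes the paratopological version of Nyikos's theorem and answers
Question~6.8 of~\cite{LL}. The same construction produces
paratopological groups of every countable sequential order
(Theorem~\ref{orders}).

We then prove the consistency of an axiom under which every separable
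Fr\'echet paratopological group has a countable $\pi$-base, every
separable Fr\'echet rectifiable space is metrizable
(Theorem~\ref{pibase}), and every countable sequential rectifiable space
is either metrizable or a $k_\omega$-space of sequential order
$\omega_1$ (Theorem~\ref{classify}). Each of these three statements
fails under CH, so each is independent of ZFC. The paper ends with a ZFC
example showing that separate continuity of the multiplication does not
suffice for the first of them, and with some questions.

\section{Preliminaries}

Spaces are regular and $T_1$. A space is \emph{crowded} if it is
nonempty and has no isolated points. For a countably infinite set $C$ we
write $C\to x$ if $C\ain U$ for every neighborhood $U$ of $x$.

Put $[A]_0=A$, let $[A]_{\beta+1}$ consist of the limits of all
(possibly constant) convergent sequences in $[A]_\beta$, and take unions
at limit stages. A space $X$ is \emph{sequential} if every $A$ with
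$[A]_1=A$ is closed. Its \emph{sequential order} $\so(X)$ is then the
least $\alpha\le\omega_1$ with $[A]_\alpha=\cl A$ for all $A$, and $X$
is \emph{Fr\'echet} if $\so(X)\le1$. It is \emph{strongly Fr\'echet} if
for every decreasing sequence of sets $A_n$ and every
$x\in\bigcap_n\cl{A_n}$ there are $x_n\in A_n$ converging to $x$. It is
$k_\omega$ if there are countably many compact subsets such that any set
meeting each of them in a closed set is closed.

For a free filter $\F$ on a set $I$ let $X_\F=I\cup\{\infty\}$, where
the points of $I$ are isolated and the neighborhoods of $\infty$ are the
sets $F\cup\{\infty\}$, $F\in\F$. The \emph{sequential fan} $S(\omega)$
is $X_\F$ for the filter of subsets of $\omega\times\omega$ that almost
contain each column. It is Fr\'echet and not strongly Fr\'echet. About
the Arens space $S_2$ we only need to know that it is not Fr\'echet.

A group with a topology is \emph{paratopological} if its multiplication
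is jointly continuous, and \emph{quasitopological} if translations and
inversion are continuous. The following notion covers both classes we
are mainly interested in.

\begin{definition}
A space $X$ is \emph{pararectifiable} if it has a point $e$ and a
continuous operation $(x,y)\mapsto xy$ such that, for all $x\in X$,
$xe=x$ and the map $\lambda_x:y\mapsto xy$ is a homeomorphism of $X$
onto itself. It is \emph{rectifiable} if the operation can be chosen so
that the division $q(x,y)=\lambda_x^{-1}(y)$ is also continuous.
\end{definition}

Such spaces are homogeneous, and $q(x,x)=e$. A rectifiable space with a
countable local $\pi$-base $\{B_n:n\in\omega\}$ at $e$ is first
countable: if $b_n\in B_n$, the sets $\lambda_{b_n}^{-1}[B_n]$ form a
base at $e$ by the continuity of $q$. It is therefore metrizable by a
theorem of A.~Gul'ko~\cite{Gu}.

Countable spaces are zero-dimensional and paracompact. Hence the points
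of a closed discrete set have a discrete family of neighborhoods, and
each point $x$ is the intersection of a decreasing sequence of clopen
sets $O_n$. We say that such $O_n$ \emph{shrink to} $x$. If
$z_k\in O_{n_k}$ and $n_k\to\infty$, then $x$ is the only possible limit
of the $z_k$.

A family of sets \emph{captures} at $e$ if every $C\to e$ has infinite
intersection with one of its members. A single set $P$ \emph{absorbs} at
$e$ if $C\ain P$ for every $C\to e$. The next observation is used
in~\cite{HS}.

\begin{lemma}\label{glue}
Let $X$ be countable and crowded, and let closed sets $Q_k$,
$k\in\omega$, capture at $e$. Then there is a closed $P\ni e$ that
absorbs at $e$ and, near each point other than $e$, is covered by
finitely many $Q_k$. If all $Q_k$ are nowhere dense, or all are
scattered, then so is $P$.
\end{lemma}

\begin{proof}
Let $O_k$ shrink to $e$ and put $P=\{e\}\cup\bigcup_k(Q_k\cap O_k)$.
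The union is locally finite off $e$. If $C\to e$ and $C\setminus P$ were
infinite, it would meet some $Q_k$ in an infinite set, although
$C\ain O_k$.
\end{proof}

\section{Sequential paratopological groups in ZFC}

\subsection{The construction}
Defining a paratopological group by means of subsemigroups is a standard
device (see~\cite{Ra}). In our subsemigroups, membership will depend on
an initial part of an element only.

Fix a linearly ordered set $(I,<)$, a transitive relation $\prec$ on $I$
contained in $<$, and a proper filter $\F$ on $I$ containing the sets
$\{j:j>i\}$, $i\in I$. Let $G$ be the free abelian group with basis $I$
and $M$ the submonoid generated by $I$. Each $x\in M$ is uniquely
written as $i_1+\dots+i_k$ with $i_1\le\dots\le i_k$. We call the $i_l$
the \emph{letters} of $x$, and the sums $i_1+\dots+i_l$, $0\le l\le k$,
its \emph{initial parts}. We call $x$ a \emph{chain} if
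$i_1\prec\dots\prec i_k$; thus $0$ and the elements of $I$ are chains.
The \emph{head} $h(x)$ is the longest initial part of $x$ that is a
chain. For $F\in\F$ put
$$U_F=\{x\in M:\text{ all letters of $h(x)$ are in }F\}.$$

\begin{lemma}\label{basic}
The sets $U_F$, $F\in\F$, form a clopen base at $0$ for a $T_1$
paratopological group topology on $G$. Every subset of $M$ that contains
all initial parts of its elements is closed. In particular,
$I\cup\{0\}$ is a closed copy of $X_\F$.
\end{lemma}

\begin{proof}
Let $x,y\in U_F$. The list of letters of $x+y$ is obtained by merging
those of $x$ and $y$. The letters of $h(x+y)$ that come from $x$ form an
initial part of $x$, which is a chain because $\prec$ is transitive. So
they are letters of $h(x)$. The same holds for $y$, whence
$U_F+U_F\subseteq U_F$. Since $0\in U_F$ and
$U_F\cap U_{F'}=U_{F\cap F'}$, the sets $x+U_F$ form a base for a
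topology in which addition is continuous.

Let $\varnothing\ne K\subseteq M$ be closed under initial parts and let
$x\notin K$. Choose $F\in\F$ lying above the support of $x$. All letters
of any $y\in U_F$ lie above that support, since the first one does. Thus
if $x+y\in M$, then $x\in M$ and $x$ is an initial part of $x+y$. Hence
$(x+U_F)\cap K=\varnothing$, and $K$ is closed. This applies to $\{0\}$,
to each $U_F$, and to $I\cup\{0\}$. Finally, $U_F\cap I=F$, and $i+U_F$
meets $I\cup\{0\}$ only in $i$.
\end{proof}

\subsection{Fr\'echet groups}

\begin{theorem}\label{embed}
Let $X$ be a Fr\'echet space with exactly one nonisolated point, and
suppose that this point is a $G_\delta$. Then $X$ embeds as a closed
subspace in a zero-dimensional Fr\'echet abelian paratopological group
of cardinality $|X|$.
\end{theorem}

\begin{proof}
Write $X=X_\F$, and partition $I$ into sets $I_n$ with
$\bigcup_{m\ge n}I_m\in\F$ for all $n$. Order $I$ linearly so that
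$I_0<I_1<\cdots$, and let $\prec$ be empty. Then $h(x)$ is the first
letter of $x$ for every nonzero $x\in M$.

By Lemma~\ref{basic} it remains to check that $G$ is Fr\'echet at $0$.
If $0\in\cl A\setminus A$, then $h[A\cap M]$ meets every $F\in\F$. As
$X$ is Fr\'echet, there are $x_n\in A\cap M$ such that each $F\in\F$
contains $h(x_n)$ for almost all $n$. This says that $x_n\to0$.
\end{proof}

Recall that a paratopological group is \emph{H-closed} if it is closed
in every Hausdorff paratopological group containing it as a subgroup.

\begin{corollary}\label{fan}
There is a countable zero-dimensional Fr\'echet paratopological group
that contains a closed copy of $S(\omega)$. It is neither first
countable nor strongly Fr\'echet, contains no copy of $S_2$, and is not
H-closed.
\end{corollary}

\begin{proof}
Apply the proof above to $S(\omega)$, with all $I_n$ finite. Only the
last assertion needs an argument. The submonoids
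$\{0\}\cup\{x\in\omega^I\setminus\{0\}:\min\supp x\in F\}$, $F\in\F$,
make $\Z^I$ a paratopological group containing $G$ as a subspace. Its
topology refines the product topology, so it is Hausdorff. The constant
function $-1$ is in the closure of $G$, as one sees by adding to it the
characteristic function of $\{j:j\ge i\}$ with $i\in F$.
\end{proof}

\subsection{Sequential order}

\begin{theorem}\label{orders}
For every $\alpha$ with $1\le\alpha<\omega_1$ there is a countable
zero-dimensional sequential abelian paratopological group of sequential
order $\alpha$.
\end{theorem}

\begin{proof}
Define a tree $T_\beta$ for each countable $\beta$ that is $0$ or a
successor. Let $T_0$ be a single node. The tree $T_{\gamma+1}$ has a
root whose immediate successors are the roots of copies of
$T_{\gamma_n}$, $n\in\omega$. Here the $\gamma_n$ are successor ordinals
increasing to $\gamma$ if $\gamma$ is a nonzero limit, and
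$\gamma_n=\gamma$ otherwise. Let $(T,\prec)$ be the disjoint union of
the $T_\beta$ for successor $\beta\le\alpha$. Put $r(s)=\beta$ if $s$ is
the root of a copy of $T_\beta$, and let $\suc(s)$ be the set of
immediate successors of $s$. Then $r\le\alpha$, $r$ strictly decreases
along $\prec$, and
\begin{equation}\label{rank}
r(s)=\sup\{r(i):i\in E\}+1\quad\text{for every infinite }E\subseteq\suc(s).
\end{equation}
Let $I$ be $T$ without its minimal nodes. Every node has finitely many
predecessors, so $\prec$ extends to an order $<$ of type $\omega$ on
$I$. Let $\F$ consist of the subsets of $I$ that almost contain
$\suc(s)$ for every $s\in T$, and let $G$ be the resulting group.

\smallskip
\emph{Upper bound.} Let $0\in\cl A\setminus A$; we show that
$0\in[A]_\alpha$. Since $M=U_I$ is open, we may assume $A\subseteq M$.
Say that $s\in T$ is \emph{above} a chain $c$ if all letters of $c$ are
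$\preceq s$. Call a chain $c$ \emph{good} if either $c\in h[A]$, or
there is an $s$ above $c$ such that $c+i$ is good for infinitely many
$i\in\suc(s)$. In the second case we call $s$ a \emph{witness} for $c$.
This is a recursion on the value of $r$ at the last letter of $c$, with
$c=0$ treated at the end.

We claim that if $s$ is a witness for $c$, then $c\in[A]_{r(s)}$. Use
induction on $r(s)$, and let $E$ be the set of $i\in\suc(s)$ with $c+i$
good. If $i\in E$ and $c+i\in h[A]$, pick $x_i\in A$ with $h(x_i)=c+i$.
The letter of $x_i$ that follows this head, if there is one, is not
$\succ i$, so $h(x_i-c)=i$. For the other $i\in E$ the chain $c+i$ has a
witness $s'\succeq i$, and we put $x_i=c+i$. In both cases
$x_i\in[A]_{r(i)}$, $x_i-c\in M$ and $h(x_i-c)=i$. As every $F\in\F$
almost contains $E$, the points $x_i$, $i\in E$, converge to $c$. The
claim follows from~\eqref{rank}.

It now suffices to show that $0$ is good. Let $F$ be the set of all
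$i\in I$ such that $c+i$ is not good whenever $c$ is a chain that is not
good and has all its letters $\prec i$. Each $s$ is above only finitely
many chains, and is not a witness for those that are not good. Hence
$F\in\F$. If $0$ were not good then, by induction on the length, no
chain with all letters in $F$ would be good. This would give
$A\cap U_F=\varnothing$, which is impossible. By homogeneity $G$ is
sequential and $\so(G)\le\alpha$.

\smallskip
\emph{Lower bound.} Fix a successor $\beta\le\alpha$. For $t$ in the
component $T_\beta$ of $T$ let $p(t)$ be the sum of all $i\in I$ with
$i\preceq t$. The root is sent to $0$, and $p[T_\beta]$ is closed by
Lemma~\ref{basic}. For nonterminal $s$ the points $p(t)$,
$t\in\suc(s)$, converge to $p(s)$.

Conversely, suppose $p(t_n)\to p(s)$, where $t_n\ne s$. For large $n$ we
have $p(t_n)-p(s)\in M$, so $s\prec t_n$, and this difference is a chain
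with first letter $u_n\in\suc(s)$. The map $n\mapsto u_n$ is
finite-to-one because $\F$ contains the cofinite sets. Therefore the set
of second letters of these chains meets every $\suc(u)$ in a finite set,
and its complement is in $\F$. It follows that almost none of the chains
has a second letter, that is, $t_n\in\suc(s)$ for almost all $n$.

Let $A$ be the image of the set of terminal nodes of $T_\beta$. Then
$\cl A=p[T_\beta]$. By~\eqref{rank} and induction on $\gamma$,
$p(s)\in[A]_\gamma$ implies $r(s)\le\gamma$. Thus $\so(G)\ge\beta$ for
all successor $\beta\le\alpha$, and $\so(G)=\alpha$.
\end{proof}

When $I$ is countable, $G$ has a countable $\pi$-base, because
$i+i+U_{\{j:j>i\}}\subseteq U_F$ for every $i\in F$. We show next that,
for Fr\'echet groups, no ZFC construction can avoid this.

\section{A left invariant ideal axiom}

\subsection{The axiom and Fr\'echet spaces}
Ideals are proper and contain all finite sets, and $\I^+$ is the family
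of sets not in $\I$. A family of subsets of a countable set $Y$ is
\emph{$\omega$-hitting} if for any countably many infinite subsets of
$Y$ it has a member meeting each of them in an infinite set. As
in~\cite{HS}, an ideal $\I$ is \emph{tame} if there are no $Y\in\I^+$
and $f:Y\to\omega$ for which $\{J\subseteq\omega:f^{-1}[J]\in\I\}$ is an
$\omega$-hitting ideal. An ideal on a pararectifiable space is
\emph{left invariant} if it is preserved by all $\lambda_x$ and
$\lambda_x^{-1}$.

The two alternatives below are those of the Invariant Ideal Axiom
of~\cite{HS}, which concerns topological groups.

\medskip
\noindent\LIA: {\it If $X$ is a countable sequential pararectifiable
space and $\I$ is a tame left invariant ideal on $X$ generated by closed
sets, then either
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{cap} some countable subfamily of $\I$ captures at $e$, or
\item\label{net} there is a countable $\mathcal H\subseteq\I^+$ such
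that for every neighborhood $U$ of $e$ some $H\in\mathcal H$ satisfies
$H\setminus U\in\I$.
\end{enumerate}}
\medskip

Let $\nwd(X)$, $\sct(X)$ and $\cpt(X)$ consist of the sets whose closure
is, respectively, nowhere dense, scattered and compact. The proof of the
next lemma is a variant of an argument in~\cite[Section 3]{HS}.

\begin{lemma}\label{tame}
If $X$ is countable, crowded and sequential, then $\nwd(X)$, $\sct(X)$
and $\cpt(X)$ are tame. Every set in $\cpt(X)^+$ has an infinite subset
that is closed and discrete in $X$.
\end{lemma}

\begin{proof}
If $\cl Y$ is not compact, it has an infinite closed discrete subset.
Choosing a point of $Y$ in each member of a discrete family of
neighborhoods of its points proves the last assertion.

Let $\I$ be one of the three ideals, and suppose that $Y\in\I^+$,
$f:Y\to\omega$, and $\mathcal J=\{J:f^{-1}[J]\in\I\}$ is an
$\omega$-hitting ideal. If $\I=\cpt(X)$, take an infinite closed
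discrete $D\subseteq Y$. Then $f$ is finite-to-one on $D$, and no
$J\in\mathcal J$ meets $f[D]$ in an infinite set, a contradiction.

In the other two cases let $K$ be, respectively, the closure of
$\Int\cl Y$ and the perfect kernel of $\cl Y$. Then $K$ is closed and
crowded, $K\notin\I$, and $K\subseteq\cl{Y\setminus N}$ for all
$N\in\I$. Let $R$ be the set of points $x$ for which there is a
countable family $\mathcal E_x$ of infinite subsets of $\omega$ such
that $x\in\cl{f^{-1}[J]}$ whenever $J\subseteq\omega$ meets each member
of $\mathcal E_x$ in an infinite set. The countable family
$\bigcup_{x\in R}\mathcal E_x$ shows that $R$ is closed, and that
$R\subseteq\cl{f^{-1}[J]}$ for some $J\in\mathcal J$. So $R\in\I$, and
we reach a contradiction by proving $K\subseteq R$.

For any $Z\subseteq Y$ the set $R\cup\bigcup_n\cl{Z\cap f^{-1}(n)}$ is
sequentially closed, and hence contains $\cl Z$. Indeed, if
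$x_k\in\cl{f^{-1}(n_k)}$ converge to $x$ and the $n_k$ are distinct,
then the single set $\{n_k:k\in\omega\}$ shows that $x\in R$. Given
$x\in K$, use sequentiality to find $x_k\in K\setminus\{x\}$ converging
to $x$, and take open $U_k\ni x_k$ with $x\notin\cl{U_k}$. Put
$Z=\bigcup_k\{y\in Y\cap U_k:f(y)\ge k\}$. Then all $x_k$, and so $x$,
are in $\cl Z$, while $x\notin\cl{Z\cap f^{-1}(n)}$ for every $n$. Thus
$x\in R$.
\end{proof}

\begin{lemma}\label{first}
Assume \LIA, and let $X$ be a countable sequential pararectifiable space
with no countable $\pi$-base. Then $X$ is crowded, and some closed
nowhere dense set absorbs at $e$.
\end{lemma}

\begin{proof}
The space is homogeneous and not discrete, so it is crowded. If
$H\setminus U$ is nowhere dense, then $\Int\cl H\subseteq\cl U$. By
regularity, alternative~\ref{net} for $\nwd(X)$ would therefore give a
countable local $\pi$-base at $e$, whose translates would form a
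countable $\pi$-base. So~\ref{cap} holds, and Lemma~\ref{glue} applies.
\end{proof}

\begin{theorem}\label{pibase}
Assume \LIA. Every separable Fr\'echet pararectifiable space, and in
particular every separable Fr\'echet paratopological group, has a
countable $\pi$-base. Every separable Fr\'echet rectifiable space is
metrizable.
\end{theorem}

\begin{proof}
Let $Y\ni e$ be a countable dense subset closed under multiplication and
under $q$. Then $Y$ is Fr\'echet and pararectifiable. If it had no
countable $\pi$-base, Lemma~\ref{first} would give a closed nowhere
dense $P\subseteq Y$ that absorbs at $e$, and therefore contains $e$.
But some sequence in $Y\setminus P$ converges to $e$. A regular space
has the same $\pi$-weight as its dense subspaces, so the first assertion
follows. The second follows from Gul'ko's theorem.
\end{proof}

\subsection{Consistency of \LIA}
For an ideal $\I$ on a countable set $X$, the poset $\LL(\I)$ consists
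of the trees $T\subseteq X^{<\omega}$ that have a stem and satisfy
$X\setminus\suc_T(s)\in\I$ for all $s\in T$ extending the stem. Here
$\suc_T(s)=\{a:s^\frown a\in T\}$, and the order is inclusion. The
intersection of two conditions with the same stem is a condition, so
$\LL(\I)$ is $\sigma$-centered. We write $T|s$ for the set of nodes of
$T$ comparable with $s$, and $\dot A$ for the range of the generic
branch. Two known preservation results will be used.

\begin{prop}\label{pres}
Let $\PP$ be a finite support iteration of posets $\LL(\dot\I_\alpha)$,
where each $\dot\I_\alpha$ is forced to be a tame ideal on $\omega$.
\begin{enumerate}
\item {\rm(J.~Brendle and M.~Hru\v{s}\'ak~\cite{BH})} Every
$\omega$-hitting family of the ground model remains $\omega$-hitting
after forcing with $\PP$.
\item {\rm(see~\cite{Ta})} If the length of the iteration is less than
$\mathfrak c^+$, then $\PP$ is $\sigma$-centered.
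\end{enumerate}
\end{prop}

The plan of the proof is that of~\cite{HR} and~\cite{HS}: the set
$\dot A$ will contain no convergent sequences, and yet will accumulate
at $e$. In the next two lemmas $X$ and $\I$ are as in \LIA. The first is
the sealing lemma of~\cite{HR}.

\begin{lemma}\label{seal}
If~\ref{net} fails, then for every $x\in X$ the poset $\LL(\I)$ forces
that the sets $\dot A\setminus U$, where $U$ is a ground model
neighborhood of $x$, form an $\omega$-hitting family on $\dot A$.
\end{lemma}

\begin{proof}
Let $\dot B_n$, $n\in\omega$, be names for infinite subsets of
$\dot A$. Let $H_{s,n}$ be the set of $a\in X$ such that no condition
with stem $s^\frown a$ forces $a\notin\dot B_n$. By invariance,
\ref{net} also fails with $x$ in place of $e$. So there is a
neighborhood $U$ of $x$ with $H_{s,n}\setminus U\in\I^+$ whenever
$H_{s,n}\in\I^+$.

Fix $n$, a condition $T$ and a finite set $F$. Some $s\in T$ extending
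the stem has $H_{s,n}\in\I^+$. Otherwise we could prune $T$ level by
level, keeping $s^\frown a$ only for $a\notin H_{s,n}$ and intersecting
the tree above it with a condition that has stem $s^\frown a$ and forces
$a\notin\dot B_n$. The resulting condition would force $\dot B_n$ to be
finite. Now pick $a\in(\suc_T(s)\cap H_{s,n})\setminus(U\cup F)$. Some
extension of $T|s^\frown a$ forces $a\in\dot B_n$. Hence
$\dot B_n\setminus U$ is forced to be infinite.
\end{proof}

The second lemma replaces the analysis of large sets and large relations
in a group given in~\cite{HR}. It needs neither associativity nor the
continuity of $q$.

\begin{lemma}\label{key}
Suppose~\ref{cap} fails, and let $\dot{\mathbb Q}$ be an $\LL(\I)$-name
for a $\sigma$-centered poset. Then $\LL(\I)*\dot{\mathbb Q}$ forces
that if $U\subseteq X$ almost contains every ground model set $C\to e$,
then $UU$ meets $\dot A\setminus\{e\}$.
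\end{lemma}

\begin{proof}
Suppose $(T^*,\dot p)$ forces that $\dot U$ is a counterexample. In the
extension by $\LL(\I)$ below $T^*$, cover the conditions of $\mathbb Q$
below $p$ by centered sets $Q_n$. Let $V_n$ be the set of points that
some member of $Q_n$ forces into $\dot U$. Then $T^*$ forces that
$\dot V_n\dot V_n\cap\dot A\subseteq\{e\}$ for all $n$, and that every
ground model $C\to e$ is almost contained in some $\dot V_n$.

For $s\in X^{<\omega}$ and $n\in\omega$ let $W_{s,n}$ be the set of $x$
for which some $T_{s,n,x}\le T^*$ with stem $s$ forces $x\in\dot V_n$.
Fix such conditions, and put
$N_{s,n,x}=X\setminus\suc_{T_{s,n,x}}(s)\in\I$. Since~\ref{cap} fails,
there is a $C\to e$ that has finite intersection with every
$\lambda_x^{-1}[N_{s,n,x}]$, and with every $W_{s,n}$ that belongs
to~$\I$.

Choose $T\le T^*$, $n\in\omega$ and a cofinite $C'\subseteq C$ such that
$T$ forces $C'\subseteq\dot V_n$. Let $s$ be the stem of $T$. Then
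$C'\subseteq W_{s,n}$, so $W_{s,n}\notin\I$. As $\I$ is generated by
closed sets, the complement of $O=\Int\suc_T(s)$ is in $\I$, and we can
pick $x\in W_{s,n}\cap O$. Since $xC'\to xe=x$, almost all $c\in C'$
satisfy
$$xc\in O\setminus(N_{s,n,x}\cup\{e\}).$$
For such a $c$, the condition $(T\cap T_{s,n,x})|s^\frown(xc)$ forces
that $x,c\in\dot V_n$ and $xc\in\dot A\setminus\{e\}$, a contradiction.
\end{proof}

\begin{theorem}
If ZFC is consistent, then so is ZFC together with \LIA.
\end{theorem}

\begin{proof}
Assume GCH and $\diamondsuit(S)$, where $S$ is the set of ordinals below
$\omega_2$ of cofinality $\omega_1$. Define a finite support iteration
$\langle\PP_\alpha,\LL(\dot\I_\alpha):\alpha<\omega_2\rangle$, with
intermediate models $V_\alpha$, as follows. If $\alpha\in S$, the
$\alpha$-th term of the diamond sequence codes a $\PP_\alpha$-name, and
the value of this name is a tame ideal on $\omega$ in $V_\alpha$, let
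$\I_\alpha$ be that ideal. Otherwise let $\I_\alpha$ be the ideal of
finite sets, which is tame. CH holds in $V_\alpha$ for
$\alpha<\omega_2$, and no real first appears at a stage of uncountable
cofinality.

Suppose that in $V_{\omega_2}$ a space $X=(\omega,\tau)$ and an ideal
$\I$ violate \LIA. Put $\tau_\alpha=\tau\cap V_\alpha$ and
$\I^\alpha=\I\cap V_\alpha$. Close off under maximal antichains deciding
whether a name for a real is in $\tau$ or in $\I$, and under names for
Skolem witnesses. This gives a club such that for all its members
$\alpha\in S$, the multiplication of $X$ and the sets $\tau_\alpha$,
$\I^\alpha$ belong to $V_\alpha$, the restriction to $\alpha$ of the
code of a name for $\I$ codes a name for $\I^\alpha$, and
$$(H(\omega_1)^{V_\alpha},\in,\tau_\alpha,\I^\alpha)\prec
(H(\omega_1)^{V_{\omega_2}},\in,\tau,\I).$$
The hypotheses of \LIA, including tameness, and both of its alternatives
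are first order in this structure. So $X_\alpha=(\omega,\tau_\alpha)$
and $\I^\alpha$ violate \LIA\ in $V_\alpha$. For the same reason every
$C\in V_\alpha$ that converges to $e$ in $X_\alpha$ does so in $X$. By
$\diamondsuit(S)$ we can choose such an $\alpha$ with
$\I_\alpha=\I^\alpha$.

Let $A$ be the generic set added at stage $\alpha$. By Lemma~\ref{seal}
and Proposition~\ref{pres}(1), the family
$\{A\setminus U:x\in U\in\tau_\alpha\}$ is $\omega$-hitting on $A$ in
$V_{\omega_2}$, for every $x$. Hence no infinite subset of $A$ converges
in $X$, and $A\setminus\{e\}$ is closed. Since $ee=e$, there is a
neighborhood $U$ of $e$ in $X$ with $UU\cap A\subseteq\{e\}$. This $U$
belongs to some $V_\beta$ with $\alpha<\beta<\omega_2$, and $V_\beta$ is
a $\sigma$-centered extension of $V_{\alpha+1}$ by
Proposition~\ref{pres}(2). As $U$ almost contains every $C\in V_\alpha$
converging to $e$ in $X_\alpha$, this contradicts Lemma~\ref{key},
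applied in $V_\alpha$.
\end{proof}

\section{Countable sequential rectifiable spaces under \LIA}

This section is devoted to the following theorem.

\begin{theorem}\label{classify}
Assume \LIA. Every countable sequential rectifiable space is either
metrizable or a $k_\omega$-space of sequential order $\omega_1$.
\end{theorem}

The lemmas leading to it are proved in ZFC. They are nonassociative
forms of lemmas on groups from~\cite{Sh17} (Lemma~\ref{high})
and~\cite{HS} (Lemmas~\ref{crowded} and~\ref{discrete}), and the proofs
adapt those arguments so that only left translations and $q$ occur.
Throughout, $X$ is a countable crowded sequential rectifiable space.

\begin{lemma}\label{ladder}
Suppose a closed nowhere dense set absorbs at $e$. Then there are
distinct points $p_n\ne e$ converging to $e$, points $y_{n,m}$
converging to $p_n$ as $m\to\infty$, and disjoint clopen sets
$K_{n,m}\ni y_{n,m}$ such that, with $L=\{e\}\cup\{p_n:n\in\omega\}$ and
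$K=\bigcup_{n,m}K_{n,m}$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $K\cap L=\varnothing$ and $K\cup L$ is closed;
\item\label{seqs} every convergent sequence in $K$ has a subsequence
$(z_k)$ that either lies in one $K_{n,m}$, or converges to some $p_n$
and satisfies $z_k\in K_{n,m_k}$ with $m_k\to\infty$.
\end{enumerate}
In particular, no sequence in $K$ converges to $e$.
\end{lemma}

\begin{proof}
The complement $O$ of the absorbing set is open and dense, and
$e\notin[O]_1$. So $[O]_1$ is not closed, and there are distinct
$p_n\in[O]_1$ converging to some $p\notin[O]_1$. Almost all $p_n$, and
we may assume all, lie outside $O$. After applying $\lambda_p^{-1}$ to
$O$ and to these points we may also assume that $p=e$.

Let $O_l$ shrink to $e$. Passing to a subsequence, assume that
$p_n\in K_n=O_{l_n}\setminus O_{l_n+1}$, with the $l_n$ increasing. In
the same way choose $y_{n,m}\in O$ converging to $p_n$, and disjoint
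clopen sets $K_{n,m}\subseteq O\cap K_n$ containing them, so that
$\{K_{n,m}:m\in\omega\}$ is locally finite off $p_n$. A sequence in $K$
along which $n\to\infty$ could only converge to $e$, and $e\notin[O]_1$.
Both properties follow.
\end{proof}

\begin{lemma}\label{high}
If a closed nowhere dense set absorbs at $e$, then $\so(X)=\omega_1$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{ladder}, and suppose
$\so(X)=\alpha<\omega_1$. Choose nondecreasing $\gamma_n<\alpha$ with
$\sup_n(\gamma_n+1)=\alpha$ and, by homogeneity, sets $A_n$ with
$e\in\cl{A_n}\setminus[A_n]_{\gamma_n}$. Put
$B=\bigcup_{n,m}(K_{n,m}\cap y_{n,m}A_n)$. Then
$e\in\cl B\subseteq K\cup L$. Since $K_{n,m}$ is clopen,
$[B]_\gamma\cap K_{n,m}\subseteq y_{n,m}[A_n]_\gamma$ for all $\gamma$.

Let $\gamma+1$ be least with $p_n\in[B]_{\gamma+1}$. By~\ref{seqs},
$p_n$ is the limit of points $y_{n,m_k}a_k$ with $m_k\to\infty$ and
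$a_k\in[A_n]_\gamma$. By the continuity of $q$,
$a_k\to q(p_n,p_n)=e$, so $\gamma\ge\gamma_n$. Thus
$p_n\notin[B]_{\gamma_n}$.

Now let $\gamma+1\le\alpha$ be least with $e\in[B]_{\gamma+1}$. No
sequence in $K$ converges to $e$, so infinitely many $p_n$ are in
$[B]_\gamma$. But $\gamma\le\gamma_n$ for almost all $n$, a
contradiction.
\end{proof}

\begin{lemma}\label{crowded}
If a closed nowhere dense set absorbs at $e$, then there is no countable
family of crowded sets such that every neighborhood of $e$ contains one
of them.
\end{lemma}

\begin{proof}
We again use Lemma~\ref{ladder}. First we show that there are no
infinite closed discrete sets $E_n$ such that each neighborhood of $e$
contains almost all $E_n$ (compare~\cite{BZ,BR}). Suppose there are. Let
$O_n$ shrink to $e$; we may assume $E_n\subseteq O_n\setminus\{e\}$.
Enumerate $E_n$ as $\{d_{n,i}:i\in\omega\}$, and for each $n$ take a
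discrete family of neighborhoods $W_{n,i}\subseteq O_n\setminus\{e\}$ of
these points. Since $q(p_n,y_{n,m})\to e$ as $m\to\infty$, there are
$m(n,i)\ge i$ such that $s_{n,i}=q(p_n,y_{n,m(n,i)})$ satisfies
$z_{n,i}=d_{n,i}s_{n,i}\in W_{n,i}$.

By the continuity of multiplication, $e$ is in the closure of the set of
all $z_{n,i}$. So this set contains a one-to-one convergent sequence.
Along it $n\to\infty$, and its limit is $e$. Along the same indices
$d_{n,i}\to e$, hence $s_{n,i}=q(d_{n,i},z_{n,i})\to e$, and
$y_{n,m(n,i)}=p_ns_{n,i}\to e$. This contradicts Lemma~\ref{ladder}.

Now suppose that every neighborhood of $e$ contains one of the crowded
sets $D_n$, each listed infinitely often. By regularity and the
continuity of $q$, this remains true if $D_n$ is replaced by the closure
of $\lambda_d^{-1}[D_n]$ for some $d\in D_n$. So assume that each $D_n$
is closed and contains $e$. Fix $n$, and put
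$U_m=\bigcap_{j\le m}\lambda_{y_{n,j}}^{-1}[K_{n,j}]$. The sets
$D_n\cap U_m$ are closed, countable and crowded, so each has an infinite
closed discrete subset. By the first part of the proof they do not form
a base at $e$ in $D_n$. Hence there are a neighborhood $V_n$ of $e$ and
points $a_{n,m}\in(D_n\cap U_m)\setminus V_n$, $m\in\omega$.

The set $B=\{y_{n,m}a_{n,m}:n,m\in\omega\}$ has exactly one point in
each $K_{n,m}$. Every open $V\ni e$ contains both $D_n$ and $p_n$ for
some $n$, so $VV$ meets $B$. Thus $e\in\cl B\setminus B$, and $B$
contains a one-to-one convergent sequence. By~\ref{seqs} there are $n$
and $m_k\to\infty$ with $y_{n,m_k}a_{n,m_k}\to p_n$. Then
$a_{n,m_k}\to e$, contrary to the choice of $V_n$.
\end{proof}

\begin{lemma}\label{discrete}
Suppose a closed scattered set absorbs at $e$. Then for any closed
discrete sets $D_k$, $k\in\omega$, some neighborhood of $e$ meets each
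$D_k$ in a finite set.
\end{lemma}

\begin{proof}
Write $\rk(x,P)$ for the Cantor--Bendixson rank of $x$ in $P$. Choose a
closed scattered $P$ absorbing at $e$ with $\alpha=\rk(e,P)$ as small as
possible. Intersecting $P$ with a clopen neighborhood of $e$, assume
that its other points have rank less than $\alpha$. We need two facts.

\begin{enumerate}[label=(\roman*)]
\item\label{min} If $\beta<\alpha$, and $Q_k$ are closed scattered sets
with $e\notin Q_k$ or $\rk(e,Q_k)\le\beta$ for each $k\in\omega$, then
the $Q_k$ do not capture at $e$.
\item\label{shift} For every $C\to e$ there is a $p\in P\setminus\{e\}$
with $pC\ain P$.
\end{enumerate}

For~\ref{min}, intersect each $Q_k$ with a clopen neighborhood of $e$ so
that its points other than $e$ have rank less than $\beta$. This does
not affect capturing. Iterated derivatives commute with finite unions of
closed sets. So if the $Q_k$ captured, Lemma~\ref{glue} would give a
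closed scattered absorbing set in which all points other than $e$ have
rank less than $\beta$. The rank of $e$ in it would be at most $\beta$,
contradicting the minimality of $\alpha$. If~\ref{shift} failed for $C$,
we could take distinct $c_n\in(C\cap P)\setminus\{e\}$ and distinct
$c_n'\in C$ with $c_nc_n'\notin P$. But $c_nc_n'\to e$.

Call $x$ a \emph{cluster point} of a family of sets if each neighborhood
of $x$ meets some member in an infinite set. Suppose that $e$ is a
cluster point of $\{D_k:k\in\omega\}$. If sets $R_i$, $i\in\omega$, meet
each $D_k$ in a finite set, then replacing $D_k$ by
$D_k\setminus\bigcup_{i\le k}R_i$ preserves the cluster points and makes
each $R_i\cap\bigcup_kD_k$ finite. We refer to this as \emph{trimming}.

Some $x$ is a cluster point of $\{D_k\cap xP:k\in\omega\}$. Otherwise we
could trim by sets $U_x\cap xP$, $x\in X$, where $U_x$ is a neighborhood
of $x$. Every $C\to x$ is almost contained in $U_x\cap xP$, so
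$\bigcup_kD_k$ would become closed and discrete, although it accumulates
at $e$. The cluster points of $\{D_k\cap xP:k\in\omega\}$ lie in the
scattered set $xP$, so one of them is isolated among them. Restricting
to a clopen neighborhood of it and translating, we may assume that $e$
is the only cluster point of $\{D_k:k\in\omega\}$. Removing $e$ and
trimming again, we may assume that $D=\bigcup_kD_k$ does not contain $e$
and accumulates at no other point.

Enumerate $P\setminus\{e\}$ as $\{p_j:j\in\omega\}$ and put
$\beta_n=\max_{j\le n}\rk(p_j,P)<\alpha$. Choose $O_n$ shrinking to $e$
so that, for $j\le n$, all points of $P\cap p_jO_n$ have rank at most
$\beta_n$ in $P$. The sets
$$E_n=(D\cap(O_n\setminus O_{n+1}))\cup(D_n\cap O_n)\subseteq O_n\setminus\{e\}$$
are closed and discrete. Since
$D_k\cap O_0\subseteq E_0\cup\dots\cup E_k$, the point $e$ is a cluster
point of $\{E_n:n\in\omega\}$.

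Fix $n$. For $j\le n$ and $d\in E_n$ the homeomorphism
$\lambda_{p_j}\circ\lambda_d$ takes $e$ into $p_jO_n$. By~\ref{min}
there is a set $S_n\to e$ that meets each of the sets
$(\lambda_{p_j}\circ\lambda_d)^{-1}[P]$ in a finite set. Take a discrete
family of neighborhoods $W_d\subseteq O_n\setminus\{e\}$ of the points
$d\in E_n$, and choose distinct $s_{n,d}\in S_n$ with
$$ds_{n,d}\in W_d\quad\text{and}\quad p_j(ds_{n,d})\notin P\ \text{ for all }j\le n.$$
Then $B_n=\{ds_{n,d}:d\in E_n\}$ is a closed discrete subset of
$O_n\setminus\{e\}$.

Every neighborhood $V$ of $e$ meets some $E_n$ in an infinite set, and
then $VV$ meets $B_n$. So $\bigcup_nB_n$ is not closed, and contains an
infinite convergent set $C$. This set meets each $B_n$ in a finite set,
whence $C\to e$. For each $j$, almost all points of $C$ lie in
$\bigcup_{n\ge j}B_n$, so $p_jC\cap P$ is finite. This
contradicts~\ref{shift}.
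\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
Let $X$ be a countable sequential rectifiable space that is not
metrizable. It has no countable $\pi$-base, so by Lemma~\ref{first} it
is crowded and a closed nowhere dense set absorbs at $e$. By
Lemma~\ref{high}, $\so(X)=\omega_1$. By Lemma~\ref{tame} we may apply
\LIA\ to $\sct(X)$ and to $\cpt(X)$.

If $H\notin\sct(X)$ and $H\setminus U\in\sct(X)$, then the perfect
kernel of $\cl H$ is a crowded subset of $\cl U$. By regularity and
Lemma~\ref{crowded}, alternative~\ref{net} fails for $\sct(X)$.
So~\ref{cap} holds, and by Lemma~\ref{glue} a closed scattered set
absorbs at $e$.

Each $H\notin\cpt(X)$ contains an infinite closed discrete set, which is
almost contained in $U$ whenever $H\setminus U\in\cpt(X)$. By
Lemma~\ref{discrete}, alternative~\ref{net} fails for $\cpt(X)$. Hence
countably many compact sets $Q_k$ capture at $e$. A set that meets every
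$xQ_k$, $x\in X$, $k\in\omega$, in a closed set is then sequentially
closed, and therefore closed. Thus $X$ is $k_\omega$.
\end{proof}

\section{A quasitopological example and open questions}

The continuity of multiplication at $(e,e)$ was essential in the
consistency proof. The example below shows that in Theorem~\ref{pibase}
it cannot be replaced by the continuity of translations and inversion.
It is a translation invariant version of Dow's space~\cite{Dow}, from
which we take the use of the graphs of an unbounded chain of functions
and the passage to the sequential closure.

\begin{example}
There is in ZFC a countable zero-dimensional Fr\'echet Boolean
quasitopological group of $\pi$-weight at least $\mathfrak b$.
\end{example}

\begin{proof}
Let $G=[\omega]^{<\omega}$ with symmetric difference, and let
$\langle f_\alpha:\alpha<\mathfrak b\rangle$ be an unbounded
$<^*$-increasing sequence of increasing functions. Call $t\in G$
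\emph{$\alpha$-bad} if it has consecutive elements $a<b$ with
$b=f_\alpha(a)$. Call a sequence $(t_n)$ \emph{null} if
$\min t_n\to\infty$, where $\min\varnothing=\infty$, and for each
$\alpha$ only finitely many of its terms are $\alpha$-bad. For
$A\subseteq G$ let $A^*$ be the set of $s$ for which there is a null
sequence $(t_n)$ with $s\triangle t_n\in A$ for all $n$. This operation
commutes with translations and finite unions, fixes finite sets, and
satisfies $A\subseteq A^*$.

To prove that $A^{**}=A^*$, let $(x_n)$ be a null sequence of nonempty
sets in $A^*$; it suffices to find a null sequence in $A$. We may assume
that $\min x_n\ge n$, and that $x_n\cup t_{n,m}\in A$, where each
$(t_{n,m})_{m}$ is null and $\min t_{n,m}>\max x_n$. Put
$u_{n,m}=\{\max x_n\}\cup t_{n,m}$. For each $\alpha$ there is a
function $h_\alpha$ such that $u_{n,m}$ is not $\alpha$-bad when
$m\ge h_\alpha(n)$. Recursively choose ordinals
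$\delta_0<\delta_1<\dots<\mathfrak b$ and functions
$g_0\le g_1\le\cdots$ so that $h_\alpha\le^*g_k$ for all
$\alpha<\delta_k$, and $f_{\delta_{k+1}}(n)>\max u_{n,g_k(n)}$ for
infinitely many $n$. Let $\delta=\sup_k\delta_k<\mathfrak b$. Pick
$n_0<n_1<\cdots$ such that $v_k=u_{n_k,g_k(n_k)}$ satisfies
$\max v_k<f_\delta(n_k)$.

If $\alpha<\delta$, then $g_k(n_k)\ge h_\alpha(n_k)$ for large $k$. If
$\alpha\ge\delta$, then for large $k$ and all $a\in v_k$ we have
$f_\alpha(a)\ge f_\alpha(n_k)\ge f_\delta(n_k)>\max v_k$. In either case
only finitely many $v_k$ are $\alpha$-bad. A set $x_n\cup t_{n,m}$ is
$\alpha$-bad only if $x_n$ or $u_{n,m}$ is, so the sets
$x_{n_k}\cup t_{n_k,g_k(n_k)}$ form a null sequence in $A$.

Thus $A\mapsto A^*$ is the closure operator of a translation invariant
$T_1$ topology. Null sequences converge to $\varnothing$ in it, so it is
Fr\'echet. Inversion is the identity.

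Given an open $O\ni\varnothing$, let $O'$ be the set of $t$ all of whose
initial segments, including $t$, are in $O$. If $(t_n)$ is null, then
$s$ is an initial segment of almost all $s\triangle t_n$, so $O'$ is
closed. Suppose $s\in O'$ and $s\triangle t_n\notin O'$ for all $n$. For
large $n$ there is an initial segment $t_n'$ of $t_n$ with
$s\triangle t_n'\notin O$. The sequence $(t_n')$ is null, contradicting
$s\in O$. So $O'$ is clopen, and $G$ is zero-dimensional.

Finally, the set $U_\alpha$ of elements that are not $\alpha$-bad is
open and nonempty. Let $\mathcal O$ be a family of fewer than
$\mathfrak b$ nonempty open sets. For $O\in\mathcal O$ pick $s\in O$.
Since $(\{a\})_{a\in\omega}$ is null, there is a function $g_O$ with
$g_O(a)\ge a$ such that $s\cup\{a,b\}\in O$ for almost all $a$ and all
$b>g_O(a)$. Take $g$ with $g_O\le^*g$ for all $O\in\mathcal O$, and
$\alpha$ with $f_\alpha\not\le^*g$. Then each $O\in\mathcal O$ contains
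a set $s\cup\{a,f_\alpha(a)\}$ with $\max s<a<f_\alpha(a)$, so
$O\not\subseteq U_\alpha$. Hence $\mathcal O$ is not a $\pi$-base.
\end{proof}

The group of Corollary~\ref{fan} is not H-closed, so Question~6.9
of~\cite{LL} is left open. It would be answered by a group of the
following kind.

\begin{question}
Is there an H-closed Fr\'echet paratopological group that contains a
copy of $S(\omega)$?
\end{question}

Our paratopological examples are free abelian of infinite rank. Some
algebraic restriction is unavoidable, since paratopological groups of
finite exponent are topological groups.

\begin{question}
Does $\Z$ admit in ZFC a Fr\'echet paratopological group topology that
is not first countable?
\end{question}

A positive answer to the last question would show that under \LIA\ the
countable sequential rectifiable spaces are, up to homeomorphism,
exactly the countable sequential groups.

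\begin{question}
Is every countable rectifiable $k_\omega$-space homeomorphic to a
topological group?
\end{question}

\end{document}
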